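# A short proof that text-to-pattern Hamming distances can be approximated in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Golan, Kociumaka, Kopelowitz and Porat showed that all text-to-pattern Hamming distances can be $(1\pm\varepsilon)$-approximated in $O(n/\varepsilon^2)$ time, and in slightly sublinear time over small alphabets. Their proof combines three algorithms, including an exact $k$-mismatch algorithm based on approximate periodicity. We prove the same bound with one linear sketch over $\mathbb F_2$, used for all pattern lengths and all distances. The proof needs no periodicity, no $k$-mismatch algorithm and no FFT.

## 1. Introduction

Let $P$ be a pattern of length $m$ and $T$ a text of length $n\ge m$ over the alphabet $\{0,\dots,\sigma-1\}$, where $2\le\sigma\le n^{O(1)}$. For each *alignment* $i\in\{0,\dots,n-m\}$, put
$$M_i=\{0\le j<m : P[j]\ne T[i+j]\},\qquad d_i=|M_i|.$$
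We use a randomized word RAM with $\Theta(\log n)$-bit words. "With high probability" (w.h.p.) means with probability at least $1-n^{-c}$, for any prescribed constant $c$.

**Theorem 1** ([CGKKP20, Corollary A.6]). *For every $0<\varepsilon\le 1/3$, a Monte Carlo algorithm computes numbers $\tilde d_i$ such that, w.h.p., $(1-\varepsilon)d_i\le\tilde d_i\le(1+\varepsilon)d_i$ for all $i$. It runs in time*
$$O\!\left(\frac{n\log\sigma}{\log n}+\frac{n(\log\log n)^2}{\varepsilon^2\log n}\right),$$
*and in particular in time $O(n/\varepsilon^2)$.*

As in the original, the finer bound refers to input and output packed into words. Packing and unpacking take $O(n)$ time.

### Previous results

Karloff [Kar93] obtained time $O(\varepsilon^{-2}n\log n\log m)$, and Kopelowitz and Porat [KP18] obtained $O(\varepsilon^{-1}n\log n\log m)$. The dependence on $\varepsilon$ was later improved to $\tilde O(\varepsilon^{-0.93}n)$ [CJVX23], to $\tilde O(\varepsilon^{-2/3}n)$ [FKN26], and to $\tilde O(n+\varepsilon^{-2})$ expected time for $n=2m$ [Uzn26b]. An FFT-free near-linear algorithm appears in [Uzn20]. All these bounds contain logarithmic factors, so none implies Theorem 1, even for constant $\varepsilon$.

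To my knowledge, the only earlier proof of Theorem 1 is the original one [CGKKP20, Sections 3, 4, 6–8 and Appendix A]. It develops three algorithms and then a bit-packed version of each:

1. A sampling algorithm for large distances.
2. A second sampling algorithm for short patterns.
3. An exact algorithm for small distances. It uses a dichotomy between few occurrences and approximate periodicity, second-order forward differences, and sparse convolution. Its packed version also uses packed matrix transposition and the longest-common-extension structure of Kempa and Kociumaka [KK19].

### What is new

The contribution is a simpler proof of the same bound. The second and third algorithms are eliminated by two observations.

* **Residue classes can be summed instead of fingerprinted.** XOR-ing the letters in each residue class can only decrease a distance. We may therefore try a constant number of moduli and keep the largest estimate. Prefix XORs give every class sum in constant time, so one sketch serves all distances.
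* **One near-match starts a whole block.** By linearity, the sketch of a text window near $P$ is determined by its few mismatches. From there we slide the sketch through polylogarithmically many alignments. During this slide only polylogarithmically many distinct letters matter.

All table lookups are justified by one lemma about automata. The other results of [CGKKP20], such as its streaming algorithms, are not considered here.

**Borrowed ideas.** From [CGKKP20] I keep the sampling of residue classes (see also [PP09]), the division of a shift between pattern and text, and the binary search over scales with table lookups. Random parity tests are from [KOR00]. Parity sketches of $\sqrt n$ pattern shifts and $\sqrt n$ text windows also appear in [Uzn26a], which calls a $k$-mismatch algorithm for small distances. Maximizing over underestimates is as in [KP18]. Mismatches are listed by the jumping method of [LV88], using the fingerprints of [KR87].

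## 2. Conventions

We use the Markov, Chernoff and Hoeffding inequalities and the following textbook facts:

* A positive integer below $n$ has $n^{o(1)}$ divisors.
* There are $\Omega(x/\log x)$ primes in $[x,2x]$, and a random one can be drawn in polylogarithmic time.
* Karatsuba's method multiplies two $0/1$ polynomials of degree at most $n$ in $O(n^{1.585})$ time.

Assume that $n$ is sufficiently large. No constants have been optimized.

**We may assume $\varepsilon\ge n^{-0.4}$.** Otherwise the allowed time exceeds $n^{1.8}/\log n$, and we count matches exactly, following [Abr87]. For letters occurring at most $n^{0.79}$ times in $P$, enumerate all matching pairs of positions. For each of the at most $n^{0.21}$ other letters, convolve its indicator vectors in $T$ and in reversed $P$ by Karatsuba's method. This takes $O(n^{1.795})$ time.

Regard letters as vectors in $\mathbb F_2^s$, where $s=\lceil\log_2\sigma\rceil$, so that addition of letters is XOR. Let $C$ be a large constant depending on $c$, and put
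$$\ell=\lceil\log_2 n\rceil,\qquad \lambda=\log_2\ell,\qquad w=\lceil \ell/4\rceil,\qquad \eta=\varepsilon/100,\qquad K=\ell^5,\qquad b=\ell^9.$$
Let $R$ be the least power of two with $R\ge C/\eta^2$. Let $z$ be a multiple of $b$ in $[\sqrt n,2\sqrt n]$. For an alignment $i$ we always write $u=i\bmod z$.

## 3. The algorithm and its correctness

### Moduli

For each $H\in\{n^{0.42},n^{0.43},\dots,n^{1.42}\}$, draw $C$ independent uniform integers from $[H,2H]$. These $O(1)$ integers are the *moduli*.

A modulus $p$ is *good for $i$* if $d_in^{0.42}\le p\le 2d_in^{0.43}$ and at least $(1-\eta)d_i$ elements of $M_i$ are *isolated*, meaning congruent modulo $p$ to no other element of $M_i$.

**Lemma 2.** *W.h.p., every alignment with $d_i>0$ has a good modulus.*

*Proof.* Choose $H$ with $d_in^{0.42}\le H\le d_in^{0.43}$. By the divisor bound, two distinct elements of $M_i$ are congruent modulo a random $p\in[H,2H]$ with probability at most $n^{o(1)}/H$. The expected number of non-isolated elements is therefore at most $d_in^{-0.42+o(1)}$. By Markov's inequality, $p$ fails to be good with probability at most $n^{-0.42+o(1)}/\eta\le n^{-0.01}$. All $C$ draws fail with probability at most $n^{-C/100}$. Take a union bound over $i$. ∎

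### Sketches and tests

A *test* is a pair $(p,N)$, where $p$ is a modulus and $N$ is a power of two with $1\le N\le\min(p,n^{0.44})$. There are $O(\ell)$ tests, and each gets $R$ independent sketches.

A *sketch* is a family of $w\times s$ matrices $A_r$ over $\mathbb F_2$, indexed by $r$ modulo $p$ and initially zero. For each row number $h$, draw $N$ independent uniform *samples* $(r,v)\in\mathbb Z_p\times\mathbb F_2^s$. For each sample, add $v$ to row $h$ of $A_r$.

The *weight* of alignment $i$ in this sketch is the number of ones in
$$\sum_{j=0}^{m-1}A_{u+j}\,e_j,\qquad\text{where } e_j=P[j]+T[i+j].\tag{1}$$
Let $W$ be the total weight of $i$ in the $R$ sketches of the test, and put $\hat x=1-2W/(wR)$. The test answers

* **raise**, if $\hat x>0.8$;
* **lower**, if $\hat x<0.2$;
* the **estimate** $\phi(\hat x)$ otherwise, where $\phi(y)=p\,(1-y^{1/N})$.

An estimate lies in $[0.2,p]$. We round it, with relative error at most $\eta$, to a floating-point number of $\log_2(1/\varepsilon)+O(\lambda)$ bits.

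**Lemma 3.** *W.h.p., the following hold for all alignments $i$ and all tests $(p,N)$.*

*(a) Any estimate returned is at most $(1+\varepsilon)d_i$.*

*(b) Suppose $p$ is good for $i$. Then any estimate returned is at least $(1-\varepsilon)d_i$. The answer is not "lower" if $N\le p/d_i$, and it is not "raise" if $N>p/(2d_i)$.*

*This remains true if, for each test and alignment, the vector $e$ in (1) is replaced by any fixed vector with support $M_i$.*

*Proof.* Fix the moduli. Let $E_r$ be the sum of the $e_j$ with $u+j\equiv r\pmod p$, and let $f$ be the number of residues $r$ with $E_r\ne0$. Always $f\le d_i$. If $p$ is good for $i$, then $f\ge(1-\eta)d_i$.

Bit $h$ of (1) is the sum of $\langle v,E_r\rangle$ over the $N$ samples of row $h$. With probability $x=(1-f/p)^N$, all sampled $E_r$ vanish and the bit is zero. Otherwise the bit is uniform. So $W$ is a sum of $wR$ independent bits of mean $(1-x)/2$. By Hoeffding's inequality, $|\hat x-x|\le\eta$ except with probability $2e^{-\eta^2wR/2}\le 2e^{-C\ell/8}$. By a union bound, assume this for all tests and alignments.

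If an estimate is returned, then $x,\hat x\in[0.19,0.81]$. On this interval,
$$|(\ln\phi)'(y)|=\frac1{yN(y^{-1/N}-1)}\le\frac1{y\ln(1/y)}\le 6 .$$
Since $\phi(x)=f$, the rounded estimate lies between $(1-8\eta)f$ and $(1+8\eta)f$. This proves both claims about estimates.

Finally, let $p$ be good for $i$, so that $d_i/p\le1/2$. If $N\le p/d_i$, then $x\ge(1-d_i/p)^{p/d_i}\ge1/4$, so $\hat x\ge0.2$. If $N>p/(2d_i)$, then $x\le e^{-fN/p}\le e^{-(1-\eta)/2}<0.61$, so $\hat x\le0.8$. ∎

### The algorithm

Call a test *sparse* if $p/N\ge K$, and *dense* otherwise. A dense test has $p/K<N\le p$, so there are only $O(\lambda)$ dense tests.

> **Phase 1.** For each alignment $i$ and each modulus $p$, binary search over the sparse tests $(p,N)$. Raise or lower $N$ as instructed, and stop when an estimate is returned or the range is empty. Let $g_i$ be the largest estimate found for $i$, or $0$ if there is none.
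>
> **Phase 2.** Call $i$ *close* if $g_i\le2K$. Apply every dense test to every close alignment, and possibly to other alignments.
>
> **Output** the largest estimate $\tilde d_i$ found for $i$ in either phase, or $0$ if there is none.

**Lemma 4.** *W.h.p., $(1-\varepsilon)d_i\le\tilde d_i\le(1+\varepsilon)d_i$ for all $i$, and every close alignment has $d_i\le3K$.*

*Proof.* Lemma 3(a) gives the upper bound and settles the case $d_i=0$. Otherwise let $p$ be good for $i$, and let $N^*$ be the power of two in $(p/(2d_i),\,p/d_i]$. Since $N^*\le\min(p,2n^{0.43})$, the pair $(p,N^*)$ is a test. By Lemma 3(b), it returns an estimate, and no test with modulus $p$ directs the search away from it.

If this test is sparse, the search for $p$ ends with an estimate. Hence $g_i\ge(1-\varepsilon)d_i$, and $d_i\le3K$ if $i$ is close.

If it is dense, then $d_i\le p/N^*<K$. Hence $g_i\le2K$, and Phase 2 applies the test to $i$. Its estimate is at least $(1-\varepsilon)d_i$. ∎

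## 4. Running time

We must implement the algorithm in time $O((ns+nR\lambda^2)/\ell)$. There are $O(R\ell)$ sketches, so work costing $O(n/\ell^2)$ per sketch is within this budget. We call such work *negligible*.

Partition the alignments into *blocks* $[a,a+b)$, where $b$ divides $a$. The last block may be shorter. Within a block, an alignment is named by its $O(\lambda)$-bit *offset* $i-a$, and $u=(a\bmod z)+(i-a)$.

### 4.1 Table lookups

A *scanner* is a deterministic automaton with two binary input tapes and three binary output tapes. Its state has at most $0.9\ell$ bits. Its transition function is computable in polylogarithmic time, possibly using precomputed data. In one *step* it changes state and reads one input bit, appends one output bit, or halts.

The next lemma is the Four Russians trick [ADKF70].

**Lemma 5.** *After $O(n^{0.95})$ preprocessing of a scanner, any run of $t$ steps on packed tapes, from any state and tape positions, takes $O(1+t/\ell)$ time.*

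*Proof.* Tabulate the effect of $\lfloor\ell/50\rfloor$ steps for every state and every choice of the next $\lfloor\ell/50\rfloor$ bits on both inputs. The table has $O(n^{0.94})$ entries, each computed in polylogarithmic time. An entry is looked up and applied with $O(1)$ word operations. ∎

We use $O(1)$ scanners and $O(n/\ell^2)$ runs per sketch. Preprocessing the scanners and starting the runs is thus negligible, and it suffices to show that they take **$O(ns+nR\lambda^2)$ steps in total**. Each run handles at most $b$ items per tape, so $O(\lambda)$-bit counters in the state tell it when to halt.

**Lemma 6.** *Given the $R$ lists of weights of $k\le b$ alignments in a test, their answers can be computed by $O(R)$ runs with $O(kR\lambda)$ steps in total.*

*Proof.* Add the lists entrywise along a complete binary tree, low-order bits first. Level $h$ has $R/2^h$ lists of $O(\lambda+h)$-bit numbers, so this takes $O(kR\lambda)$ steps. A total $W\le wR$ has at most $0.8\ell+O(\lambda)$ bits. It therefore fits in the state of one more scanner, which writes the answer. Evaluating $\phi$ takes polylogarithmic time by repeated square roots. ∎

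Scanners can also split a list according to the answers, merge two lists sorted by offset, compare estimates with $2K$, and take entrywise maxima. The state holds at most two items, each of at most $0.4\ell+O(\lambda)$ bits. Each of these operations takes $O(\lambda+\log(1/\varepsilon))=O(R\lambda)$ steps per item.

### 4.2 The two halves of a sketch

The vector (1) equals $X(u)+Y(i)$, where
$$X(u)=\sum_{j=0}^{m-1}A_{u+j}P[j],\qquad Y(i)=\sum_{j=0}^{m-1}A_{u+j}T[i+j].$$
Unless $z$ divides $i+1$, we have
$$Y(i+1)=Y(i)+A_uT[i]+A_{u+m}T[i+m].\tag{2}$$
We store the at most $wN$ nonzero matrices of a sketch in a search tree. Generating them is negligible, and multiplying $A_r$ by a letter takes $O(\ell^2)$ time.

For each modulus $p$, compute the prefix sums $T^*[t]=T[t]+T^*[t-p]$, with $T^*[t]=0$ for $t<0$. Do the same for $P$. Since $p$ exceeds the word size, this can be done one word at a time, in $O(ns/\ell)$ total time.

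The sum of the letters of $T$ in any interval and one residue class is now the sum of two entries of $T^*$, and likewise for $P$. Each bit of $X(u)$ or $Y(i)$ is a sum of $N$ inner products with such class sums. So any one value $X(u)$ or $Y(i)$ takes $O(wN\ell)=O(n^{0.44}\ell^2)$ time.

In this way we compute **$X(u)$ for all $0\le u<z$, and $Y(i)$ for all alignments $i$ divisible by $z$**. These are $O(\sqrt n)$ values per sketch, so the work is negligible.

### 4.3 Phase 1: the text sketch rarely changes

Consider a sketch of a sparse test. The number of samples falling in $K$ given cyclically consecutive residues is binomial with mean $wNK/p\le w$. By a Chernoff bound and a union bound, w.h.p. it is $O(\ell)$ for all such intervals and all such sketches. Thus only $O(z\ell/K)$ values $u<z$ have $A_u\ne0$ or $A_{u+m}\ne0$. We list them by trying every $u$.

Cut the blocks after every alignment having such a $u$. This gives $O(n\ell/K+n/b)=O(n/\ell^4)$ *pieces*. By (2), $Y$ is constant on each piece. Starting from the multiples of $z$, compute these constants by (2), in $O(\ell^2)$ time per piece. This is negligible.

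Suppose we are given a sorted list of offsets in one block. For each piece of the block, locate its sublist by binary search, and start a scanner whose state holds $a\bmod z$ and the piece's value of $Y$. The scanner reads each offset and writes the weight of $X(u)+Y$, in $O(\lambda)$ steps. Its state has $0.75\ell+O(\lambda)$ bits. By Lemma 6, we can therefore apply a sparse test to the list in $O(R\lambda)$ steps per alignment.

For each modulus, run the binary searches of a whole block together:

1. Apply the middle test to the current list.
2. Split the list according to the three kinds of answer.
3. Recurse on the "raise" and "lower" lists, returning zeros when no test remains.
4. Merge the results by offset.

Each test is applied at most once per block, so locating the sublists is negligible. There are $O(\ell)$ tests, so the recursion has depth $O(\lambda)$. Including the maxima over the moduli, Phase 1 takes $O(nR\lambda^2)$ steps.

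### 4.4 Phase 2: slide from a close alignment

For dense tests, a scanner will execute (2) directly. It needs short letters and a starting value.

**Short letters.** Let $\Gamma$ be the set of letters in the first $b$ and last $b$ positions of $P$ (all letters of $P$ if $m\le b$). Obtain $\bar T$ from $T$ by replacing all letters outside $\Gamma$, if any, by one fixed letter outside $\Gamma$. Then $\bar T$ has at most $2b+1$ distinct letters, and we store it with $O(\lambda)$-bit codes. A scanner that walks the binary trie of $\Gamma$ produces these codes in $O(n(s+\lambda))$ steps.

For the block starting at $a$, define the following text, without constructing it:
$$T_a[t]=\begin{cases}\bar T[t]&\text{if } t<a+b\text{ or }t\ge a+m,\\ T[t]&\text{otherwise.}\end{cases}$$
Let $i$ be in the block. If $i+j<a+b$, then $j<b$. If $i+j\ge a+m$, then $j>m-b$. In both cases $P[j]\in\Gamma$, so $P[j]=T[i+j]$ exactly when $P[j]=\bar T[i+j]$. Hence replacing $T$ by $T_a$ leaves $M_i$ unchanged.

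The text $T_a$ depends on no random choices. By the last sentence of Lemma 3, we may therefore use it in place of $T$ for the dense tests in this block. With this replacement, recurrence (2) reads only $\bar T[i]$ and $\bar T[i+m]$.

**A starting value.** Skip the blocks with no close alignment. In every other block, let $i$ be the first close alignment. By Lemma 4, $|M_i|\le3K$.

We list $M_i$ using Karp–Rabin fingerprints. Once for the whole algorithm, draw a random prime $q\in[n^C,2n^C]$, and view substrings as binary integers modulo $q$. There are at most $n^3$ pairs of equal-length substrings of $P$ and $T$, and a nonzero difference has at most $ns$ prime factors. So w.h.p. no unequal pair has equal residues.

Horner's rule gives the residues of all prefixes of $P$ and $T$ ending at word boundaries, in $O(ns/\ell)$ time. From these, the residue of any substring follows in $O(\ell)$ time, using repeated squaring. Binary search then finds the next mismatch in $O(\ell^2)$ time. Thus listing $M_i$ takes $O(K\ell^2)$ time.

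By linearity,
$$Y(i)=X(u)+\sum_{j\in M_i}A_{u+j}\bigl(P[j]+T_a[i+j]\bigr),$$
which takes $O(K\ell^2)$ time per sketch. Over all blocks, the cost per sketch is $O((n/b)K\ell^2)=O(n/\ell^2)$, which is negligible.

**Sliding.** Start a scanner with $u$ and $Y(i)$ in its state, which again has $0.75\ell+O(\lambda)$ bits. Until the end of the block, it writes the weight of $X(u)+Y(i)$, reads $\bar T[i]$ and $\bar T[i+m]$ from its two input tapes, and moves to $i+1$ by (2). This takes $O(\lambda)$ steps per alignment and covers every close alignment in the block.

By Lemma 6, each dense test takes $O(nR\lambda)$ steps, including the update of the maxima. The $O(\lambda)$ dense tests together take $O(nR\lambda^2)$ steps.

### 4.5 Total

Prefix sums and fingerprints take $O(ns/\ell)$ time. Negligible work takes $O(nR/\ell)$ time. The scanners make $O(ns+nR\lambda^2)$ steps. By Lemma 5, the total time is w.h.p.
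$$O\!\left(\frac{ns+nR\lambda^2}{\ell}\right)=O\!\left(\frac{n\log\sigma}{\log n}+\frac{n(\log\log n)^2}{\varepsilon^2\log n}\right).$$
Stopping the algorithm when it exceeds this bound makes the bound worst-case. Together with Lemma 4, this proves Theorem 1. ∎

## References

* [Abr87] K. Abrahamson. Generalized string matching. *SIAM J. Comput.* 16(6), 1987.
* [ADKF70] V. Arlazarov, E. Dinic, M. Kronrod, I. Faradzev. On economical construction of the transitive closure of a directed graph. *Soviet Math. Dokl.* 11, 1970.
* [CGKKP20] T. M. Chan, S. Golan, T. Kociumaka, T. Kopelowitz, E. Porat. Approximating text-to-pattern Hamming distances. STOC 2020. arXiv:2001.00211.
* [CJVX23] T. M. Chan, C. Jin, V. Vassilevska Williams, Y. Xu. Faster algorithms for text-to-pattern Hamming distances. FOCS 2023. arXiv:2310.13174.
* [FKN26] N. Fischer, Y. Kirkpatrick, V. Nakos. Faster approximate text-to-pattern Hamming distances via near-optimal sumset estimation. arXiv:2611.05725.
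* [Kar93] H. Karloff. Fast algorithms for approximately counting mismatches. *Inf. Process. Lett.* 48(2), 1993.
* [KK19] D. Kempa, T. Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. STOC 2019.
* [KOR00] E. Kushilevitz, R. Ostrovsky, Y. Rabani. Efficient search for approximate nearest neighbor in high dimensional spaces. *SIAM J. Comput.* 30(2), 2000.
* [KP18] T. Kopelowitz, E. Porat. A simple algorithm for approximating the text-to-pattern Hamming distance. SOSA 2018.
* [KR87] R. M. Karp, M. O. Rabin. Efficient randomized pattern-matching algorithms. *IBM J. Res. Dev.* 31(2), 1987.
* [LV88] G. M. Landau, U. Vishkin. Fast string matching with $k$ differences. *J. Comput. Syst. Sci.* 37(1), 1988.
* [PP09] B. Porat, E. Porat. Exact and approximate pattern matching in the streaming model. FOCS 2009.
* [Uzn20] P. Uznański. Approximating text-to-pattern distance via dimensionality reduction. arXiv:2002.03459.
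* [Uzn26a] P. Uznański. Approximate Hamming convolution via rectangular matrix multiplication. arXiv:2611.07622.
* [Uzn26b] P. Uznański. Approximating text-to-pattern Hamming distances via sparse colored convolution. arXiv:2612.08411.
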